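# On area-minimizing complex hypersurfaces modulo two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every complex variety minimizes area among oriented surfaces, but few are known to do so among unoriented ones. We find the asymptotically sharp threshold for cones over smooth complex hypersurfaces. As $n\to\infty$, a random form of degree at most $(1-\varepsilon)n$ on $\mathbf C^n$ defines, with probability tending to one, a cone that is area-minimizing modulo 2. No smooth hypersurface of degree greater than $n$ spans such a cone. Thus the threshold is asymptotically the boundary between Fano varieties and varieties of general type.

**Contents.** 1. Introduction. 2. Complex hypersurface cones. 3. Two slicing inequalities. 4. Geodesic discs. 5. The slicings and their weighting functions. 6. Proof of the Main Theorem. 7. Tangent cones of minimizing hypersurfaces.

## 1. Introduction

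The singularities of solutions of Plateau's problem are modelled on area-minimizing cones, so one wants to know which cones minimize. The answer depends on whether the comparison surfaces must be oriented. The unoriented problem is posed for rectifiable chains modulo 2 ([Fl66], [Fe69]). We identify such a chain with a rectifiable set, so that addition is symmetric difference.

Let $X$ be an $m$-dimensional variety. A *comparison surface* is a set $T=X+Z$, where $Z$ is a compactly supported rectifiable $m$-cycle modulo 2. We call $X$ *area-minimizing modulo 2* if
$$\mathcal H^m(X\setminus T)\le \mathcal H^m(T\setminus X)$$
for every such $T$.

**1.1 Oriented and unoriented minimizers.** Federer [Fe65] proved that all complex varieties minimize among oriented surfaces. His proof integrates a differential form, so it does not apply to nonorientable competitors.

For unoriented surfaces there are three main methods.

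- Lawlor's curvature criterion [La91] treats regular cones of small curvature.
- Directed slicing [La98] was applied to determinantal varieties by Kerckhove and Lawlor [KL99], and to Pfaffian varieties by Cui, Jiao and Xu [CJX].
- Morgan ([M84], [M87]) used families of projections. Liu [Liu] developed this into the method of *moderations* and proved that the Veronese cone minimizes. Cui, Jiao and Zhu [CJZ] then finished the classification of minimizing real determinantal varieties.

It is natural to ask how much of Federer's theorem survives without orientation. For complex curves very little does. By Morgan [M82], a singular complex cone in $\mathbf C^2$ minimizes modulo 2 only if it is a pair of orthogonal lines. We answer the question asymptotically for cones over hypersurfaces in high dimension.

**1.2 Statement of the main result.** Call a homogeneous polynomial $f$ on $\mathbf C^n$ *smooth* if $\nabla f\ne0$ away from the origin. A *random form of degree $d$* is
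$$f=\sum_{|I|=d}a_I\sqrt{d!/I!}\;z^I,$$
where the $a_I$ are independent standard complex Gaussians [Ko93]. It is almost surely smooth.

**Main Theorem.**

(i) *Let $\varepsilon>0$. For a random form $f$ of degree $d\le(1-\varepsilon)n$ on $\mathbf C^n$, the cone $\{f=0\}$ is area-minimizing modulo 2 with probability tending to 1 as $n\to\infty$, uniformly in $d$.*

(ii) *If $n\ge2$ and $f$ is any smooth form of degree $d>n$ on $\mathbf C^n$, then $\{f=0\}$ is not area-minimizing modulo 2.*

A smooth hypersurface of degree $d$ in $\mathbf{CP}^{n-1}$ is Fano when $d<n$ and of general type when $d>n$. The density of its cone is $d$. So the largest density of a regular complex hypersurface cone in $\mathbf C^n$ that minimizes modulo 2 is $(1+o(1))n$.

**Remark 1.1.** Lawlor's criterion for a cone of dimension $m$ requires $|A_N|^2\le (m-2)^2/4$ on the link, where $A_N$ is the shape operator. Here the mean of $|A_N|^2$ is $(d-1)(2n-4)$, so that criterion cannot apply once $d>n/2$.

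Our slicing sets are instead almost tangent to the cone, and they overlap. They imitate complex lines that meet the cone only once. A dimension count gives such lines through a general point exactly when $d\le n$. We mix the slicing sets according to a law derived from Landau's distribution, which makes the total weight explicitly computable.

Part (ii) has a different proof. When $d>n$, a quadratic term can be added to $f$ in a large ball at arbitrarily small cost in area. This term can create a singular point which is not minimizing.

**Remark 1.2.** Some genericity is needed in (i), since for $d\geq 2$ the forms close to $z_1^d$ do not give minimizing cones. We do not decide the remaining window $(1-o(1))n\le d\le n$.

**1.3 Arbitrary singularities.** The argument for (ii) also restricts the tangent cones of all minimizing hypersurfaces.

**Theorem.** *If a complex analytic hypersurface in an open subset of $\mathbf C^n$, $n\ge 2$, is locally area-minimizing modulo 2, then its multiplicity at every point is at most $2n-2$.*

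The union of the coordinate hyperplanes minimizes and has multiplicity $n$. So the order of this bound is right, although we do not claim that its constant is.

**1.4 Organization of the paper.** Section 2 gives uniform estimates for random forms. Section 3 proves two slicing inequalities. Section 4 studies geodesic discs, from which Section 5 builds the slicing sets. The Main Theorem is proved in Section 6, and the theorem of 1.3 in Section 7.

## 2. Complex hypersurface cones

Let $f$ be a smooth form of degree $d$ with $2\le d\le n$. The case $d=1$ is trivial. Put
$$m=2n-2,\quad \ell=\log n,\quad X=\{f=0\},\quad M=X\setminus\{0\},\quad \Sigma=X\cap S^{2n-1}.$$
Let $Y=\Sigma/S^1$ carry the quotient Kähler metric. A tangent vector at $x\in\Sigma$ is *horizontal* if it is orthogonal to $\mathbf Cx$. The bracket $\langle\ ,\ \rangle$ is the real inner product, and $\mathrm{avg}$ denotes the mean over a unit sphere.

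For a unit normal $N$, the shape operator $A_N$ has eigenvalues $\pm\sigma_j$ that do not depend on $N$, and it vanishes on $\mathbf Cx$. We write $\alpha^2=2\sum\sigma_j^2$, and $\|A\|$ for the operator norm. The normal exponential map has Jacobian
$$\mathcal D=\det(I-wA_N)=\prod_j(1-w^2\sigma_j^2) \tag{2.1}$$
at $x+wN$.

The *normal radius* $\tau(x)$ is the largest number such that $2\tau|(x'-x)^\perp|\le|x'-x|^2$ for all $x'\in X$. If $w<\tau(x)$, then $x$ is the unique point of $X$ nearest to $x+wN$.

**Definition 2.1.** Define the scale invariant function
$$g=\log\frac{|\nabla f|}{\sqrt{dn}\,|x|^{d-1}}\quad\text{on }M,$$
where $\nabla f=(\partial f/\partial z_j)_j$. For a unit vector $x$, define
$$\Phi(y)=n^{-1/2}f(x+y/\sqrt d),\qquad y\in(\mathbf Cx)^\perp .$$
Let $\Phi_k$ be its homogeneous part of degree $k$, and put $c_k=d!/((d-k)!\,d^k)$.

**Lemma 2.2.** *With probability tending to 1, uniformly in $d$, a random form has these two properties.*

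(a) *$|f|\le C\sqrt{n\ell}$ on the unit sphere.*

(b) *For every unit $x$ and every $2\le k\le\min(d,\ell)$,*
$$\mathop{\rm avg}_{v\perp\mathbf Cx}|\nabla\Phi_k(v)|^2=(1+O(n^{-1/4}))\,\frac{c_k}{(k-1)!}.$$

**Proof.** Let $L$ be the maximum of $|f|$ on the sphere. Cauchy's estimate on discs of radius $1/d$ gives $|\nabla f|\le edL$ on the unit ball. Hence $L$ is at most twice the maximum over a $1/(6d)$-net, which can be chosen with at most $(13d)^{2n}$ points. The value of $f$ at each point of the net is a standard Gaussian. A union bound gives (a).

For fixed $x$, the polynomial $\Phi_k$ is $(c_k/(k!\,n))^{1/2}$ times a random form of degree $k$ in $n-1$ variables. So the left side of (b) has mean $\frac{c_k}{(k-1)!}\frac{n+k-2}{n}$. By unitary invariance it is a multiple of a $\chi^2$ variable with at least $n(n-1)$ degrees of freedom. A relative deviation of $n^{-1/4}$ therefore has probability at most $2\exp(-cn^{3/2})$.

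Take a union bound over $k$ and over an $e^{-\ell^2}$-net of the sphere. Moving $x$ to the net replaces $f$ by $f\circ V$, with $V$ unitary and $\|V-I\|\le 2e^{-\ell^2}$. By (a) and Cauchy's estimates, this changes the left side of (b) by at most $n^Ce^{-\ell^2}$. That is negligible, because $c_k/k!\ge \ell^{-\ell}$. $\square$

Until part (i) is proved, $f$ is a smooth form with these two properties. All $o(1)$ terms are uniform in the point considered. By (a), $|\Phi(y)|\le C\sqrt\ell\,e^{|y|^2/2}$. Hence, in operator norm,
$$\|D^j\Phi(y)\|\le C_{j,R}\sqrt\ell\qquad(|y|\le R). \tag{2.2}$$

**Proposition 2.3.** *On $\Sigma$,*
$$\alpha^2=2(d-1)n\,e^{-2g}(1+o(1)),\qquad \Delta_Mg=\alpha^2-(d-1)(m-2), \tag{2.3}$$
$$\|A\|+|\nabla g|+\tau^{-1}\le C\sqrt{d\ell}\,e^{-g}. \tag{2.4}$$
*Moreover $\|\nabla^2g\|\le Cd\ell$ where $|g|\le1$.*

**Proof.** At $x\in\Sigma$ we have $|\nabla\Phi(0)|=e^g$. On horizontal vectors,
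$$|A(v,v')|=\sqrt d\,e^{-g}|D^2\Phi(0)(v,v')|.$$
By (b) with $k=2$, the squared Hilbert–Schmidt norm of $D^2\Phi(0)$ is $c_2n(1+o(1))$. Restriction to a complex hyperplane lowers it by $O(\ell)$, by (2.2). This gives the formula for $\alpha^2$.

Since $\nabla f$ is holomorphic, $\Delta_M\log|\nabla f|=2|D^2f|_{TM}|^2/|\nabla f|^2=\alpha^2$. Also $\Delta_M\log|x|=(m-2)/|x|^2$. This proves (2.3).

On $\{\Phi=0\}$, Euler's identity gives
$$e^{2g}=\big(|\nabla\Phi|^2+|D\Phi(y)y|^2/d\big)\,(1+|y|^2/d)^{1-d}. \tag{2.5}$$
Together with (2.2), this bounds $A$, $\nabla g$ and $\nabla^2g$.

Finally let $x'\in X$. If $|x'-x|\le1/(4\sqrt d)$, write $x'=c(x+y/\sqrt d)$. Then $\Phi(y)=0$, so $|D\Phi(0)y|\le C\sqrt\ell|y|^2$. Therefore
$$|(x'-x)^\perp|\le C\sqrt{d\ell}\,e^{-g}|x'-x|^2.$$
For the other $x'$ this inequality is trivial, since $e^g\le C\sqrt\ell$. $\square$

## 3. Two slicing inequalities

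Let $P$ be a real $m$-plane in $\mathbf C^n$, and let $e_1,e_2$ be an orthonormal basis of $P^\perp$. For vectors $\xi_1,\xi_2$ put
$$[\xi_1,\xi_2]_P=|\det(\langle e_i,\xi_j\rangle)|\le\tfrac12\sum_{i,j}\langle e_i,\xi_j\rangle^2. \tag{3.1}$$
Fix a comparison surface $T=X+Z$, and write $Z=\partial R$ with $R$ compactly supported and of finite mass.

The first inequality is the usual parity argument of integral geometry. For linear slicing sets it underlies [M87] and [Liu].

**Lemma 3.1.** *Let $\mathcal P$ be a manifold with a smooth measure, $\mathbb D$ an open disc, and $F:\mathcal P\times\mathbb D\to\mathbf C^n$ a submersion. Assume that*

- *$F$ is proper on $K\times\mathbb D$ for every compact $K$;*
- *$F^{-1}(X)=\mathcal P\times\{0\}$;*
- *$F(\cdot,0)$ is a submersion into $M$.*

*Then for every Borel weight $\varpi\ge0$ on $\mathcal P$,*
$$\int_{\{F(\cdot,0)\notin T\}}\varpi\le\int_{T\setminus X}\Theta(z,T_zT)\,d\mathcal H^m(z).$$
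*Here $\Theta(z,P)$ is the density at $z$, defined by integration over the fibre, of the image under $F$ of the measure with density $\varpi\,[\partial_1F,\partial_2F]_P$.*

**Proof.** The chain $F^{-1}(Z)$ has the dimension of $\mathcal P$. It bounds $F^{-1}(R)$, which is proper over $\mathcal P$. So its projection to $\mathcal P$ is zero modulo 2. That is, almost every disc contains an even number of points of $F^{-1}(Z)$.

If the centre is mapped into $X\setminus T$, some other point is therefore mapped into $T\setminus X$. Integrate the number of such points over $\mathcal P$ and apply the coarea formula. $\square$

The second inequality is a subcalibration version of Lawlor's vanishing calibrations [La91].

**Lemma 3.2.** *Let $\rho$ be a positive, continuous, 1-homogeneous function on $M$ with $\rho\le\tau/4$. Let $(V,a)$ be a bounded, locally Lipschitz vector field on $M\times[0,\infty)$ that vanishes for $w\ge\rho(x)$ and satisfies $\operatorname{div}_MV+\partial_wa\ge0$. Then*
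$$\int_{X\setminus T}a(x,0)\le\int_{T\setminus X}\Theta'(z,T_zT),$$
*where $\Theta'=0$ outside the tube $\{w<\rho\}$, and inside it*
$$\Theta'(x+wN,P)=\mathcal D^{-1}\big[aN+(I-wA_N)V,\;iN\big]_P .$$

**Proof.** The map $x+wN\mapsto(x,w)$ is proper and locally Lipschitz from the tube $\{w<2\rho\}$ to $\{(x,w):|w|<2\rho(x)\}$. It sends $R$ to a chain of top dimension, that is, to a bounded set $E\subset\{w\ge0\}$ of locally finite perimeter. The boundary of $E$ is the image of $Z$, and its part in $\{w=0\}$ is $X\setminus T$.

Apply the divergence theorem on $E$. A cutoff at distance $r$ from the vertex causes an error $O(r^m)$. We find that the left side is at most the flux of $(V,a)$ through $\partial E\cap\{w>0\}$. The pull-back of the flux form has absolute value $\Theta'$, so the area formula finishes the proof. $\square$

**Proposition 3.3.** *If $n$ is large and $d\le n/2000$, then $X$ is area-minimizing modulo 2.*

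**Proof.** Take
$$\rho=\frac{|x|\min(1,e^g)}{2\sqrt{dn}},\qquad W=20\Big(\nabla g+\frac{2d\,x}{|x|^2}\Big),\qquad q=\frac{w^2}{\rho^2}.$$
By Proposition 2.3 we have $\rho=o(\tau)$, $\operatorname{div}W\ge4\rho^{-2}$ and $\rho|W|\le\frac12$. Also $\langle W,\nabla\rho\rangle\ge0$.

Hence $a=(1-q)_+^2$ and $V=w(1-q)_+W$ satisfy the hypotheses of Lemma 3.2. For $q<1$ we have $\mathcal D\ge1-w^2\alpha^2/2\ge1-q$, and
$$|aN+(I-wA_N)V|^2\le(1-q)^4+q(1-q)^2\le(1-q)^2.$$
So $\Theta'\le1$, while $a(x,0)=1$. $\square$

## 4. Geodesic discs

In Sections 4 and 5, $n\to\infty$ along a sequence with
$$n/d\to\kappa\in(1,\infty).$$
Fix $R>0$ and a small $\eta>0$. Constants may depend on $\kappa$ and $R$. Those implied in $O(\eta)$ do not depend on $\eta$, and $n$ is large in terms of all these parameters.

Geodesics in $\Sigma$ are horizontal and have unit speed, so they are lifts of geodesics of $Y$. A set of unit horizontal vectors at a point is *negligible* if its normalized measure is $O(\exp(-n^{1/50}))$.

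**Proposition 4.1.** *Let $x\in\Sigma$ satisfy $|g(x)|\le3\eta$, and let $e$ be a unit horizontal vector at $x$. For all $v$ outside a negligible set, the following hold along every geodesic $\gamma$ with $\dot\gamma(0)\in S^1v$, up to time $R/\sqrt d$:*
$$|g|\le|g(x)|+o(1),\qquad |A_N\dot\gamma|^2=d(1+O(\eta)),$$
$$|A(\dot\gamma,\dot\gamma)|+|A(\dot\gamma,E)|\le\sqrt d\;n^{-0.46}.$$
*Here $E$ is the parallel transport of $e$ in $Y$.*

**Proof.** We first consider straight lines. Put $h(\zeta)=\nabla\Phi(\zeta v)$ for $|\zeta|\le R$, and
$$K(u)=e^{2g(x)}-1+e^u.$$
Homogeneous polynomials of different degrees are orthogonal on the sphere. By Lemma 2.2(b), the means over $v$ of $|h|^2$, $h'\cdot\bar h$ and $|h'|^2$ are therefore, up to $o(1)$,
$$K(|\zeta|^2),\qquad\partial_\zeta K(|\zeta|^2),\qquad\partial_\zeta\partial_{\bar\zeta}K(|\zeta|^2).$$
Here the terms of degree above $\ell$ contribute $o(1)$ by Cauchy's estimate. Restricting $v$ to $\ker D\Phi(0)$ changes the means by $O(\ell/\sqrt n)$.

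The functions $D^2\Phi(\zeta v)(v,v)$ and $D^2\Phi(\zeta v)(v,e)$ are holomorphic in $v$ and vanish at $v=0$, so they have mean zero.

All five functions are $C\ell$-Lipschitz in $(v,\zeta)$, by (2.2). Apply Lévy's concentration inequality [Le01] at each point of a $1/n$-net of values of $\zeta$. Outside a negligible set of $v$, all five stay within $n^{-0.48}$ of their means for all $|\zeta|\le R$.

Now multiply the Fubini–Study metric by $d$. On bounded sets of the chart $y$, this metric and its Christoffel symbols differ from the Euclidean ones by $O(1/n)$. As long as $|\nabla\Phi|\ge\frac12$, a geodesic $y(\sigma)$ of $Y$ and a parallel field $E$ satisfy
$$|y''|\le C|D^2\Phi(y)(y',y')|+C/n,\qquad |E'|\le C|D^2\Phi(y)(y',E)|+C/n.$$
Let $y'(0)=e^{i\theta}v$, and put
$$\epsilon(\sigma)=|y-\sigma e^{i\theta}v|+|y'-e^{i\theta}v|+|E-e|.$$
Then $\epsilon'\le Cn^{-0.48}+C\sqrt\ell\,\epsilon$. Since $e^{C\sqrt\ell}=n^{o(1)}$, we get $\epsilon\le n^{-0.47}$. In particular the condition $|\nabla\Phi|\geq\frac12$ persists, and the last assertion follows.

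With $u=\sigma^2$, formula (2.5) gives $e^{2g}=K(u)e^{-u}+o(1)$. This proves the first assertion. Finally,
$$\frac{|A_N\dot\gamma|^2}{d}=\frac{|h|^2|h'|^2-|h'\cdot\bar h|^2}{|h|^4}+o(1)=\Big(\frac{uK'}{K}\Big)'+o(1)=1+O(\eta).\qquad\square$$

Let $x_0\in\Sigma$, let $v_0$ be a unit horizontal vector there, and let $N_0$ be a unit normal. The *geodesic disc* of $(x_0,v_0)$ is
$$\gamma(t,\theta)=\exp_{x_0}(te^{i\theta}v_0).$$
Let $N(t,\theta)$ be the normal parallel transport of $e^{i\theta}N_0$ along $\gamma(\cdot,\theta)$. Put $u=dt^2$, $x=\gamma(t,\theta)$ and $v=\partial_t\gamma$. Define a horizontal vector $J$ and real numbers $j,k$ by
$$\partial_\theta\gamma=J+j\,ix,\qquad \nabla^\perp_\theta N=(1-k)\,iN .$$
Following the geodesic backwards shows that $J$, $j$ and $k$ are determined by $(x,v,t)$.

**Corollary 4.2.** *Let $u\le R^2$, $|g(x)|\le3\eta$, and let $e$ be a unit horizontal vector at $x$. For $v$ outside a negligible set,*
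$$|J/t-iv|\le u\,n^{-0.44},\qquad|\langle J/t-iv,e\rangle|\le u\,n^{-0.88},$$
$$j=t^2(1+o(1)),\qquad k=u(1+O(\eta)).$$
*For every $v$ whose backward geodesic stays in $\{|g|\le1\}$,*
$$|J/t-iv|+|j/t^2-1|+|k|\le n^{o(1)}u .$$

**Proof.** Apply Proposition 4.1 to the backward geodesic. Work in the rescaled metric, with arclength $\sigma=\sqrt u$ and second fundamental form $B$.

The field $J$ is a Jacobi field of $Y$, and $\tilde J=J-\sigma\,iv$ has zero initial data. The Gauss equation gives, for a unit vector $E$,
$$|\langle \tilde J'',E\rangle|\le C|J|/n+|B(v,v)||B(J,E)|+|B(J,v)||B(v,E)|. \tag{4.1}$$
Since $\|B\|\le C\sqrt\ell$, this implies $|\tilde J''|\le C\ell|\tilde J|+\sigma n^{-0.45}$. Gronwall's inequality gives $|\tilde J|\le\sigma^3n^{-0.44}$.

Now let $E$ be the parallel extension of $e$. Then $|B(J,E)|+|B(J,v)|\le\sigma n^{-0.43}$, so (4.1) is at most $C\sigma n^{-0.89}$. Integrating twice gives the second estimate.

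Return to the original metric. Since $\langle\partial_t\gamma,i\gamma\rangle=0$, we have $\partial_tj=2\langle J,iv\rangle$. The normal bundle has curvature $2|A_Nv|^2$ on the complex line through $v$, by the Ricci equation. Hence
$$\partial_tk=2t|A_Nv|^2+O(\|A\|^2|J-t\,iv|).$$
This gives the estimates for $j$ and $k$. The last assertion follows in the same way from $\|B\|\le C\sqrt\ell$ alone. $\square$

## 5. The slicings and their weighting functions

Over the point with parameter $u$ of a geodesic disc, a slicing set will lie at height $w$ above the cone, where
$$s:=dn\,w^2=b\,u\,e^{-u}. \tag{5.1}$$
The amplitude $b>0$ is random. Its law is chosen so that $s$ has an exponential density.

**Lemma 5.1.** *For every $\beta>0$ there is a probability measure $\mu$ on $(0,\infty)$, with a continuous density and with $\int b^{-1}d\mu<\infty$, such that the image of $e^{-\kappa u}d\mu(b)\,du$ under (5.1) is*
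$$\frac\beta\kappa\,e^{-\beta s}\,ds.$$

**Proof.** For $\sigma>0$, the function $\sigma^\sigma$ is the two-sided Laplace transform of Landau's probability density [Lan44], which is the totally skewed stable law of index one. Since $\kappa>1$, the function $\sigma^{1-\kappa}$ is the Laplace transform of $r_+^{\kappa-2}/\Gamma(\kappa-1)$.

Let $\nu$ be the convolution of these two densities. Let $\mu$ be the image of $\kappa^{-1}e^{-\kappa r}\nu(r)\,dr$ under $b=e^{-r}/\beta$. Then
$$\int b^z\,d\mu=\kappa^{-1}\beta^{-z}(\kappa+z)^{1+z}\qquad(z>-\kappa).$$
In particular $\mu$ has mass one and $\int b^{-1}d\mu=\beta/\kappa$.

Since $\int_0^\infty u^ze^{-(\kappa+z)u}du=\Gamma(1+z)(\kappa+z)^{-1-z}$, the image measure has Mellin transform $\kappa^{-1}\beta^{-z}\Gamma(1+z)$. This identifies it. $\square$

The density of $\log b$ is bounded and continuous. So the densities in $s$ used below are continuous, and the formulas for them hold for every $s>0$.

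Let $I\subset(0,\infty)$ be a compact interval, and let $\mu_I$ be the normalized restriction of $\mu$ to $I$. Fix a smooth nonincreasing function $\psi$ on $[0,2]$ that equals 1 on $[0,1]$ and vanishes only at 2. For $U>0$ put
$$p_U(u)=e^{-\kappa u}\psi(u/U)^2\qquad(0\le u<2U).$$
For a function $G(b,u)$, let $\{G\}(s)$ be the density of the image of $G\,d\mu_I\,du$ under (5.1), where $u<2U$. The density $\{1\}$ is bounded, by Lemma 5.1.

Let $x\in\Sigma$ and let $N$ be a unit normal. Decompose a vector as
$$e=e^H+e_xx+e_NN,\qquad e_x,e_N\in\mathbf C,$$
with $e^H$ horizontal. Put $e^T=e^H+e_xx$ and
$$\Lambda(e)=|e^T|^2+s|e_N|^2 .$$
For a unit horizontal $v$, and with $p=p_U$, define the *model vectors*
$$\hat\xi_1=\sqrt p\,(\sqrt n\,v+a_0N+r_1x),\qquad \hat\xi_2=i\sqrt p\,(\sqrt n\,v+a_0N+r_0x),$$
where
$$a_0=\sqrt b\,(1-u)e^{-u/2},\qquad r_0=\sqrt{\kappa u},\qquad r_1=-\sqrt{u/\kappa}\;p'/p .$$
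Note that $r_1=r_0$ for $u\le U$.

**Proposition 5.2.** *There are $\beta$, $I$, $U$ and $\delta\in(0,1)$, depending only on $\kappa$, such that for large $n$ and $0<s\le\max I$,*
$$\Big\{\mathop{\rm avg}_v\big(\langle e,\hat\xi_1\rangle^2+\langle e,\hat\xi_2\rangle^2\big)\Big\}(s)\le e^{-s}\big(|e|^2-2\delta\Lambda(e)\big).$$

**Proof.** *Step 1: no truncation.* Take $I=(0,\infty)$ and $U=\infty$. The average over $v$ is then
$$e^{-\kappa u}\Big(\tfrac n{n-2}|e^H|^2+|a_0e_N+r_0e_x|^2\Big).$$
The factor $n/(n-2)$ contributes $o(1)|e^H|^2$, and we drop it.

For $s<b/e$, let $u_-<1<u_+$ be the solutions of (5.1). At each of them $|du/ds|=u/(s|1-u|)$. Let $c_b$ and $\varphi_b$ be the densities in $s$ of $e^{-\kappa u}du$ and $(1-u)e^{-\kappa u}du$. Then
$$\varphi_b=b^{-1}\big(e^{-(\kappa-1)u_-}-e^{-(\kappa-1)u_+}\big).$$
This is nonincreasing in $s$ and lies in $[0,1/b]$.

The densities with weights $a_0^2$, $a_0r_0$ and $r_0^2$ are, respectively,
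$$\sum_\pm e^{-\kappa u_\pm}|1-u_\pm|=\kappa\int_s^\infty c_b-s\varphi_b,\qquad \sqrt{\kappa s}\,\varphi_b,\qquad\kappa(c_b-\varphi_b). \tag{5.2}$$
Integrate over $b$ and put $\varphi=\int\varphi_b\,d\mu$, which is positive. By Lemma 5.1, the form to be estimated equals
$$e^{-\beta s}\Big(\frac\beta\kappa|e^H|^2+|e_N|^2+\beta|e_x|^2\Big)-\varphi(s)\,\big|\sqrt s\,e_N-\sqrt\kappa\,e_x\big|^2. \tag{5.3}$$

*Step 2: choice of $\beta$.* Take $\beta=1+\vartheta<\kappa$, with $\vartheta\in(0,1)$ small. The coefficient of $|e^H|^2$ is then at most $(\beta/\kappa)e^{-s}$. For $s\ge2$, the other two coefficients in the first term are at most $(1+\vartheta)e^{-2\vartheta}e^{-s}$. Both constants are less than 1.

For $s\le2$ we have $\varphi\ge\varphi_0>0$, with $\varphi_0$ independent of $\vartheta$, because $\beta$ only rescales $\mu$. Put $\omega=\sqrt s\,e_N$ and take $e^H=0$. Then $|e|^2$ minus $e^s$ times (5.3) is at least
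$$\vartheta\big((1-\vartheta)|\omega|^2-|e_x|^2\big)+\varphi_0|\omega-\sqrt\kappa\,e_x|^2 .$$
Since $\kappa>1$, the form $|\omega|^2-|e_x|^2$ is positive on the kernel of the last term. The sum is therefore positive definite for small $\vartheta$.

So, for some $\delta_0>0$, the form (5.3) is at most
$$e^{-s}\big(|e|^2-\delta_0|e^T|^2-\delta_0\min(s,1)|e_N|^2\big).$$

*Step 3: truncation in $b$.* For $s\ge1$, removing amplitudes lowers the form, and the normalizing factor $\mu(I)^{-1}$ is close to 1.

For $s\le1$, use (5.2) and $u_-\le es/b$. They show that the form of a single amplitude is at least $|e_N|^2-C\Lambda(e)/b$. This also holds when $s\ge b/e$, where the form is zero. So the removed part is at least
$$(1-\mu(I))|e_N|^2-C\Lambda(e)\int_{I^c}b^{-1}d\mu .$$
The first term compensates for the normalization in the coefficient of $|e_N|^2$. The integral is as small as we wish when $I$ is large.

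*Step 4: truncation in $u$.* Nothing changes for $u\le U$. For $u>U$ we have
$$|du/ds|=\frac{e^u}{b(u-1)},\qquad a_0^2\le su,\qquad p\,(r_0^2+r_1^2)\le Cue^{-\kappa u}.$$
This range therefore contributes at most $C_Ie^{-(\kappa-1)U}\Lambda(e)$. Choose $U$ large. $\square$

Fix these constants and take $R=\sqrt{2U}$ in Section 4. Note that $u\le Cs\le C'$ for $b\in I$ and $u<2U$.

Let $\chi$ be a fixed smooth function of $g$, with values in $[0,1]$, equal to 0 for $|g|\le\eta$ and to 1 for $|g|\ge2\eta$. By Proposition 2.3,
$$|\nabla\chi|^2+\|\nabla^2\chi\|\le C_\eta\,n\ell\quad\text{on }\Sigma. \tag{5.4}$$

**Definition 5.3.** Let $|g(x_0)|<2\eta$. Call $(x_0,v_0)$ *good* if its geodesic disc stays in $\{|g|<3\eta\}$ for $u\le2U$. Put $U_*=U$ in that case, and $U_*=1/n$ otherwise. For $r>0$ and $b\in I$, the *slicing set* through $rx_0$ is
$$F(t,\theta)=r\,p_{U_*}(u)^{-1/m}\big(\gamma(t,\theta)+wN(t,\theta)\big),\qquad u=dt^2<2U_*,$$
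with $w$ given by (5.1).

We weight the base point $rx_0$ by $(1-\chi^2)\,d\mathcal H^m$. The vectors $v_0$ and $N_0$ carry their uniform probability measures, and $b$ carries $\mu_I$.

In both cases $\gamma$ stays in $\{|g|<3\eta\}$, where $w\le C/n=o(\tau)$. So each slicing set is a smooth proper map of a disc, and it meets $X$ only at its centre. Varying $r,x_0,v_0,N_0,b$ shows that $F$ is a submersion. Lemma 3.1, applied for each value of $U_*$, gives
$$\int_{X\setminus T}(1-\chi^2)\le\int_{T\setminus X}\Theta(z,T_zT). \tag{5.5}$$
The weighting function $\Theta$ is scale invariant. Up to scaling, it vanishes unless $z=x+wN$ with $x\in\Sigma$, $|g(x)|<3\eta$ and $s=dnw^2\le\max I$.

**Proposition 5.4.** *Let $\eta$ be small and $n$ large. At such a point $z$ we have $\Theta(z,P)\le\frac12(Q(e_1)+Q(e_2))$, where $Q$ is a quadratic form satisfying*
$$Q(e)\le|e|^2-\delta\Lambda(e), \tag{5.6}$$
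$$Q(e)\le(1-\chi^2)\big(|e|^2-\delta\Lambda(e)\big)+C_\eta\,\chi\ell\big(\sqrt s\,|e^T||e|+s|e|^2\big). \tag{5.7}$$
*Here $\chi=\chi(x)$.*

**Proof.** *Step 1: a formula for $\Theta$.* For fixed $(t,\theta)$, the map $(x_0,v_0,N_0)\mapsto(x,v,N)$ preserves the natural measure. Indeed, after a rotation it covers the geodesic flow of $Y$, and it commutes with the two circle actions on $x$ and on $N$.

Write $p_*=p_{U_*}$. The radial factor $p_*^{-1/m}$ multiplies the image of $\mathcal H^m$ by $p_*$. Lebesgue measure in the tube is $\mathcal D\,w\,dw$ times the measure on the unit normal bundle, and $t/(w|w'|)=n|du/ds|$. Therefore
$$\Theta(z,P)=\mathcal D^{-1}\Big\{\mathop{\rm avg}_v\,(1-\chi(x_0)^2)\,[\xi_1,\xi_2]_P\Big\}(s). \tag{5.8}$$
Here $x_0=\exp_x(-tv)$, and only those $(v,t)$ that occur on a slicing set are counted.

The vectors $\xi_1,\xi_2$ are $\sqrt{np_*}$ times $\partial_tF$ and $t^{-1}\partial_\theta F$. With $\lambda=-m^{-1}\log p_*$ and primes denoting $t$-derivatives,
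$$\xi_1=\sqrt{np_*}\,\big((I-wA_N)v+\lambda'x+(w'+\lambda'w)N\big),$$
$$\xi_2=\sqrt{np_*}\;t^{-1}\big((I-wA_N)J+j\,ix+w(1-k)\,iN\big).$$
If $(v,t)$ does not occur, set $\xi_i=\hat\xi_i$. This can only increase (5.8). Put
$$S=\langle e,\xi_1\rangle^2+\langle e,\xi_2\rangle^2,\qquad Q(e)=\mathcal D^{-1}\Big\{\mathop{\rm avg}_v\,(1-\chi(x_0)^2)\,S\Big\}(s).$$
The bound for $\Theta$ now follows from (3.1).

*Step 2: the discs that are not good.* These have the same profile as good discs for $u\le1/n$, and they end at $u=2/n$. We claim that for $1/n\le u\le2/n$ they account for a negligible set of $v$.

If one of them occurs, then $|g(x)|\le2\eta+o(1)$. By Proposition 4.1, outside a negligible set of $v$ the geodesic disc of $(x,v)$ lies in $\{|g|\le2\eta+o(1)\}$. In the rescaled metric, the curvature on $\{|g|\le1\}$ is $O(\ell)$. The initial data of the discs centred at $x$ and at $x_0$ differ by $O(n^{-1/2})$. By Gronwall's inequality the two discs stay within $n^{-1/2+o(1)}$ of each other. Since $g$ is $C\sqrt\ell$-Lipschitz there, the disc centred at $x_0$ is good. This proves the claim.

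*Step 3: comparison with the model.* We claim that, for $i=1,2$,
$$\|\langle e,\xi_i-\hat\xi_i\rangle\|_{L^2(dv)}\le C\eta\big(\sqrt u\,|e^T|+u|e_N|\big). \tag{5.9}$$
When $p_*=p$, the definitions give
$$\sqrt n\,w'=a_0,\qquad \sqrt n\,w/t=\sqrt b\,e^{-u/2},\qquad\sqrt n\,\lambda'=r_1(1+o(1)),\qquad \sqrt{np}\,\lambda'w=O(u/n).$$
The terms $\sqrt n\,w\langle e,A_Nv\rangle$ and $\sqrt n\,w\langle e,A_Niv\rangle$ have $L^2$ norm at most $w\|A\||e^T|=o(\sqrt u)|e^T|$.

Outside a negligible set, Corollary 4.2 controls the remaining terms:
$$\sqrt n\,\langle e,(I-wA_N)(J/t-iv)\rangle=o(u)|e^T|,\qquad\sqrt n\,j/t=r_0(1+o(1)),\qquad k=u(1+O(\eta)).$$
On that negligible set, and on the one from Step 2, use the last part of Corollary 4.2. It bounds the left side of (5.9) pointwise by $n^C(\sqrt u|e^T|+u|e_N|)$. This proves (5.9).

We also have $\|\langle e,\hat\xi_i\rangle\|_{L^2}\le C|e|$ and $u\le Cs\le C'$. So replacing $\xi_i$ by $\hat\xi_i$ changes $\mathop{\rm avg}S$ by at most $C\eta\Lambda(e)$. By (2.1), (2.3) and (2.4), $\mathcal D^{-1}\le e^s(1+C\eta s)$. Proposition 5.2 now gives, for small $\eta$,
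$$\mathcal D^{-1}\{\mathop{\rm avg}S\}(s)\le|e|^2-\delta\Lambda(e).$$
This implies (5.6).

*Step 4: the weight.* Taylor's formula and (5.4) give
$$1-\chi(x_0)^2\le1-\chi^2+2\chi\,t\langle\nabla\chi,v\rangle+C_\eta\,\chi\ell u .$$
The function $t\langle\nabla\chi,v\rangle$ has mean zero and is $O(\sqrt{u\ell})$. By (5.9), $S$ differs from the constant $pa_0^2|e_N|^2$ by at most $C|e|(|e^T|+u|e|)$ in $L^1(dv)$. Multiplying by $S$ and averaging gives (5.7). $\square$

## 6. Proof of the Main Theorem

We begin with the obstruction, in a form that also serves in Section 7.

We use a standard consequence of the compactness theorem. If minimizers modulo 2 with locally bounded mass converge in the flat topology, then the limit minimizes and the mass measures converge.

**Proposition 6.1.** *Let $f$ be a reduced form of degree $d\ge3$ on $\mathbf C^n$, $n\ge2$. Suppose that for some $c>0$ with $c(d-2)\ge n-1$,*
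$$\mathcal H^{2n-1}\{z\in S^{2n-1}:|f(z)|\le\sigma\}\le C\sigma^{2c}\qquad\text{for all }\sigma>0. \tag{6.1}$$
*Then $X=\{f=0\}$ is not area-minimizing modulo 2.*

**Proof.** Let $L$ be a unit linear form that does not divide $f$, and put $X_\lambda=\{f=\lambda L^2\}$. For $\lambda\ne0$ these hypersurfaces are complex dilates of one another, and they are reduced by Sard's theorem.

The tangent cone of $X_\lambda$ at the origin is the double plane $\{L^2=0\}$. It has positive mass and is zero modulo 2, so $X_\lambda$ is not minimizing. Hence there are $R_0\ge1$ and $\gamma_0>0$ with this property: for $1\le|\lambda|\le2$, a modification modulo 2 inside $B_{R_0}$ lowers the area of $X_\lambda$ by at least $\gamma_0$.

For $R>R_0$ and small $\epsilon>0$, let $\omega(r)$ be 1 for $r\le R_0$, and otherwise
$$\omega(r)=\max\Big\{\epsilon,\ \Big(\frac{\log_+(R/r)}{\log(R/R_0)}\Big)^{1/c}\Big\}.$$
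Put $h=f/(\omega(|z|)L^2)$. For almost every $\lambda$, the level set $Z_\lambda=\{h=\lambda\}$ is an oriented rectifiable cycle away from $\{f=L=0\}$.

It has locally finite mass, by the coarea formula. Indeed, $|\nabla(f/L^2)|^2$ is locally integrable where $f/L^2$ is bounded, since the $X_\lambda$ have locally bounded area. The set $\{f=L=0\}$ has real codimension four, so $Z_\lambda$ is a cycle in $\mathbf C^n$. It equals $X_\lambda$ in $B_{R_0}$ and $X_{\epsilon\lambda}$ outside $B_R$.

Let $\Omega$ be the Kähler calibration of degree $m$. By Stokes' theorem,
$$\mathcal H^m(Z_\lambda\cap B_{R+1})-\mathcal H^m(X_{\epsilon\lambda}\cap B_{R+1})=\int_{Z_\lambda}\big(1-\Omega(TZ_\lambda)\big)=:E(\lambda).$$
The coarea Jacobian of $h$ is at most $|\partial h|^2+|\bar\partial h|^2$, and its product with $\Omega(TZ_\lambda)$ is $|\partial h|^2-|\bar\partial h|^2$. Also $\bar\partial h=-h\,\bar\partial\omega/\omega$. Using (6.1), we get
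$$\begin{aligned}\int_{1\le|\lambda|\le2}E(\lambda)&\le2\int_{\{|f|\le2\omega|z|^2\}}\Big(\frac{\omega'}{\omega}\Big)^2\\&\le C\int_{R_0}^Rr^{2n-1-2c(d-2)}\big((\omega^c)'\big)^2dr\le\frac{C}{\log(R/R_0)} .\end{aligned}$$

Fix $R$ so large that for every $\epsilon$ some such $\lambda$ has $E(\lambda)\le\gamma_0/2$. Modify $Z_\lambda$ inside $B_{R_0}$. The resulting cycle modulo 2 equals $X_{\epsilon\lambda}$ outside $B_R$, and its area in $B_{R+1}$ is less than that of $X_{\epsilon\lambda}$ by at least $\gamma_0/2$.

As $\epsilon\to0$, the $X_{\epsilon\lambda}$ converge to $X$ as currents. Their masses converge too, since they are calibrated. A subsequential limit of the modified cycles is a comparison surface for $X$ with smaller area. $\square$

**Proof of the Main Theorem.** *Part (ii).* If $f$ is smooth, then 0 is a regular value of $f|_{S^{2n-1}}$. So (6.1) holds with $c=1$. The condition $d-2\ge n-1$ is exactly $d>n$, and Proposition 6.1 applies.

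*Part (i).* It suffices to prove that, for large $n$, every smooth form with the properties in Lemma 2.2 gives a minimizing cone. Suppose there is a sequence of counterexamples with $n\to\infty$. By Proposition 3.3, we may pass to a subsequence with $n/d\to\kappa\in(1,\infty)$. Then Section 5 applies.

Inequality (5.5) accounts for the weight $1-\chi^2$. We obtain the remaining weight $\chi^2$ from Lemma 3.2. Put
$$\rho=n^{-5/4}|x|\min(1,e^g),\qquad q=w^2/\rho^2,\qquad W=-\sqrt n\,\ell\,\operatorname{sgn}(g)\nabla g,$$
$$a=\chi^2(1-q)_+^2,\qquad V=w(1-q)_+\big(\chi^2W+x/|x|^2\big).$$
We compute at $|x|=1$.

By (2.4), $\rho=o(\tau)$ and $\rho|W|\le Cn^{-1/4}\ell^{3/2}$. On $\{|g|\ge\eta\}$, formula (2.3) gives
$$\operatorname{div}W\ge c_\eta\,n^{5/2}\ell\max(1,e^{-2g})\ge5\rho^{-2}.$$
For $q<1$,
$$\begin{aligned}\operatorname{div}V+\partial_wa={}&w(1-q)\Big(\chi^2\operatorname{div}W-\frac{4\chi^2}{\rho^2}+2\chi\langle\nabla\chi,W\rangle+m-2\Big)\\&+2wq\,\langle\chi^2W+x,\nabla\log\rho\rangle .\end{aligned}$$
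The last term is nonnegative. The large bracket is at least $m-2-\rho^2|W|^2|\nabla\chi|^2$, which is positive by (5.4). So Lemma 3.2 applies. Adding its conclusion to (5.5) gives
$$\mathcal H^m(X\setminus T)\le\int_{T\setminus X}(\Theta+\Theta').$$

It remains to show that $\Theta+\Theta'\le1$. Outside the tube $\{w<\rho\}$ this follows from (5.6).

Inside the tube we have $s\le n^{-1/2}q$ and $\mathcal D\ge1-q$. Moreover
$$\mathcal D^{-1}|(I-wA_N)V|\le2w(\chi^2|W|+1)=o(1)(\chi\sqrt q+\sqrt s).$$
Put $\Lambda^*(e)=|e^T|^2+(\chi^2q+s)|e_N|^2$. The vector $(I-wA_N)V$ is tangent and $iN$ is normal, so
$$\Theta'(z,P)\le\frac12\sum_{e=e_1,e_2}\Big(\chi^2(1-q)|e_N|^2+o(1)\Lambda^*(e)\Big).$$
Since $s\le n^{-1/2}q$, the last term of (5.7) is also $o(1)\Lambda^*(e)$.

Thus $\Theta+\Theta'$ is at most the mean over $e=e_1,e_2$ of
$$(1-\chi^2)(1-\delta\Lambda(e))+\chi^2(1-q)|e_N|^2+o(1)\Lambda^*(e)\le1-\Big(\frac\delta2-o(1)\Big)\Lambda^*(e).$$
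This includes the points with $|g(x)|\ge3\eta$, where $\Theta=0$ and $\chi=1$. For large $n$ the right side is at most 1. Hence $X$ is area-minimizing modulo 2, which is a contradiction. $\square$

## 7. Tangent cones of minimizing hypersurfaces

For a holomorphic germ $f$ at $x$, let $c_x(f)$ be the supremum of the numbers $c$ such that $|f|^{-2c}$ is integrable near $x$.

Demailly and Kollár [DK01] proved that $c_x(f)$ is lower semicontinuous in $f$ under locally uniform convergence. Suppose that $f$ has initial form $f_k$ at $x$. Applying their theorem to $t^{-k}f(x+tz)$ as $t\to0$ gives
$$c_x(f)\ge c_0(f_k). \tag{7.1}$$

**Theorem 7.1.** *Let $X$ be a complex analytic hypersurface in an open subset of $\mathbf C^n$, $n\ge2$, which is locally area-minimizing modulo 2. Let $f$ be a reduced local equation at $x\in X$. Then $X$ has multiplicity at most $2n-2$ at $x$, and $c_x(f)\ge n/(2n-2)$.*

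**Proof.** The tangent cone at $x$, as an integral current, is the divisor of the initial form of $f$. The mass measures of the blow-ups converge to the mass of this divisor, and also to the mass of its reduction modulo 2. So the initial form is reduced, and its zero set minimizes modulo 2. By (7.1) we may therefore assume that $f$ is homogeneous, of degree $d$, and that $x=0$.

We use induction on $n$. For $n=2$ a reduced form is smooth. Part (ii) of the Main Theorem gives $d\le2$, and then $c_0(f)=1$.

Let $n\ge3$. At a point of $X\setminus\{0\}$, the tangent cone is the product of $\mathbf C$ with a hypersurface cone in $\mathbf C^{n-1}$. That factor minimizes as well. Put $c_*=(n-1)/(2n-4)$. By induction and (7.1), $|f|^{-2c}$ is integrable on the unit sphere for every $c<c_*$. Chebyshev's inequality gives (6.1) for these $c$.

If $d\ge2n-1$, then $c_*(d-2)>n-1$, which contradicts Proposition 6.1. Hence $d\le2n-2$.

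Finally, if $c<n/(2n-2)$, then $c<c_*$ and $cd<n$. Polar coordinates show that $|f|^{-2c}$ is integrable near the origin. $\square$

**Remark 7.2.** Morgan's projection argument ([M84], [M87]) shows that $\{z_1\cdots z_n=0\}$ minimizes modulo 2. Project a comparison surface to each coordinate hyperplane. By (3.1), the $n$ Jacobians have sum at most 1. So the largest possible multiplicity lies between $n$ and $2n-2$.
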